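\documentclass[10pt]{amsart}
\usepackage{tikz}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\hypersetup{colorlinks,linkcolor={teal},citecolor={teal},urlcolor={teal}}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A solution to the Hurwicz problem about small perimeter rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ denote the least possible value of the largest perimeter in a covering of a unit square by $n$ axis-parallel rectangles.
Hurwicz asked for the value of $p(n)$, and for the corresponding value for partitions; Alon and Kleitman gave the answer for $n=k^2$ and $n=k(k+1)$, and for partitions with $n=k^2\pm1$.
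We answer both questions for every $n$ and describe all optimal coverings, also when the square is replaced by an arbitrary rectangle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p(n)$ denote the least possible value of the largest perimeter in a covering of a unit square by $n$ rectangles.
Throughout, rectangles are closed and have sides parallel to the axes.
Comparing areas shows that $p(k^2)=4/k$.
Motivated by a model of communication, Hurwicz asked for the optimal value for general $n$, and the question has been raised both for partitions and for coverings (see \cite{AK86,AK92}).
Alon--Kleitman \cite{AK86} proved that
$$
p(n)\geq \frac{4(2k+1)}{n+k(k+1)},\qquad k=\lfloor\sqrt n\rfloor,
$$
which is sharp for $n=k^2$ and $n=k(k+1)$.
Later they solved the partition problem for $n=k^2\pm1$, and proposed approaches to the analogous problem for a general rectangle \cite{AK92}.
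To our knowledge, the general case has remained open since then.
The variant in which the pieces of a partition must have equal areas was solved by Kong--Mount--Werman \cite{KMW87} for a square and by Kong--Mount--Roscoe \cite{KMR88} for a rectangle.

In this note, we solve the problem of Hurwicz for all $n$.
A \emph{row partition} of type $(m_1,\dots,m_r)$ is obtained by cutting a rectangle into $r$ horizontal strips, and then cutting the $j$-th strip vertically into $m_j$ congruent rectangles.
We call it \emph{balanced} if any two of the $m_j$ differ by at most one and all the pieces have the same perimeter.
\emph{Column partitions} are defined by exchanging the axes.
For the square, the answer is as follows.

\begin{theorem}\label{intro}
Let $k,s$ be integers with $-k<s\leq k$. Then
$$
p(k^2+s)=
\begin{cases}
\dfrac4k-\dfrac{2s}{k^2(k+1)}&\text{if } s\geq0,\\[3mm]
\dfrac4k-\dfrac{2s}{k^2(k-1)}&\text{if } s<0.
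\end{cases}
$$
Up to exchanging the axes, the optimal coverings are exactly the balanced row partitions into $k^2+s$ rectangles with $k$ rows.
\end{theorem}

Every positive integer can be written uniquely as $k^2+s$ with $-k<s\leq k$, so no value of $n$ is left out.
Since the optimal coverings are partitions, the two versions of the problem have the same answer.
The first two values of $n$ outside the families above are $7$ and $11$, where we get $p(7)=14/9$ and $p(11)=11/9$ (Figure~\ref{fig:rows}).
We deduce Theorem~\ref{intro} from Theorem~\ref{main}, which gives the optimal value and all optimal coverings for every $a\times b$ rectangle and every $n$.

Our method has features in common with the proof by Baek--Koizumi--Ueoro \cite{BKU24} of the axis-parallel case of the Erd\H{o}s square packing conjecture.
They express a total side length as an expected number of crossings with random axis-parallel lines, relate the horizontal and vertical counts through the product structure of the pieces, and then use the fact that the counts are integers.
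Counting rectangles along lines is also behind the bound of \cite{AK86}.
We use one random line in each direction in place of the shifted lattice of \cite{BKU24}.
The new ingredient is an inequality between the two crossing numbers (Lemma~\ref{crossing}), which is an equality for every balanced row partition.

One can also cover the unit cube in $\mathbb{R}^d$ by $n$ boxes and minimize the largest sum of side lengths.
We show in Theorem~\ref{cube} that the grid is optimal when $n=k^{d-c}(k+1)^c$ with $0\leq c\leq d$.
For $d\geq3$, we do not determine the remaining values.

\section{The proofs}

Fix real numbers $a,b>0$ and a positive integer $n$, and put $R:=[0,a]\times[0,b]$.
The \emph{semiperimeter} of a rectangle is the sum of its width and its height.
For an integer $r$ with $1\leq r\leq n$, write $n=lr+q$ with $0\leq q<r$, and set
$$
\sigma(n,r):=\frac{r-q}{l}+\frac{q}{l+1}.
$$
We define
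\begin{equation}\label{deft}
t:=\min_{1\leq r\leq n}\ \min\left\{\frac{b+a\,\sigma(n,r)}{r},\ \frac{a+b\,\sigma(n,r)}{r}\right\}.
\end{equation}

\begin{theorem}\label{main}
The least possible value of the largest perimeter in a covering of $R$ by at most $n$ rectangles is $2t$.
Every optimal covering is a balanced row or column partition of $R$ into exactly $n$ rectangles.
\end{theorem}

We begin with the construction, and then turn to the lower bound.

\begin{lemma}\label{rows}
The following statements hold, and so do those obtained by exchanging $a$ with $b$ and rows with columns.
\begin{enumerate}
\item Suppose that positive integers $m_1,\dots,m_r$ satisfy
$$
\sum_{j=1}^r m_j\leq n\quad\text{and}\quad \sum_{j=1}^r\left(t-\frac{a}{m_j}\right)\geq b.
$$
Then both inequalities are equalities, any two of the $m_j$ differ by at most one, and $t=(b+a\,\sigma(n,r))/r$.
\item Suppose that $t=(b+a\,\sigma(n,r))/r$, and let $m_1,\dots,m_r$ be positive integers with sum $n$, any two of which differ by at most one.
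Then $R$ has a balanced row partition of type $(m_1,\dots,m_r)$ whose pieces have semiperimeter $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $1/m$ is strictly decreasing and strictly convex.
Hence $\sum_j 1/m_j\geq\sigma(n,r)$, with equality if and only if the $m_j$ have sum $n$ and any two of them differ by at most one.
The claim follows from
$$
rt\geq b+a\sum_{j=1}^r\frac1{m_j}\geq b+a\,\sigma(n,r)\geq rt.
$$

(2) The numbers $t-a/m_j$ have sum $b$.
If one of them were nonpositive, then deleting the corresponding $m_j$ would leave a nonempty tuple which satisfies the assumptions of (1) and has sum less than $n$.
This is impossible.
So these numbers are all positive, and we can take them as the heights of the rows.
\end{proof}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=lightgray] (0,2) rectangle (3.6,3.6);
\draw (0,0) rectangle (3.6,3.6);
\draw (0,1) -- (3.6,1);
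\draw (1.8,0) -- (1.8,2);
\draw (1.2,2) -- (1.2,3.6);
\draw (2.4,2) -- (2.4,3.6);
\begin{scope}[xshift=5.2cm]
\filldraw[fill=lightgray] (0,0) rectangle (3.6,1);
\draw (0,0) rectangle (3.6,3.6);
\draw (0,2.3) -- (3.6,2.3);
\draw (1.2,0) -- (1.2,1);
\draw (2.4,0) -- (2.4,1);
\foreach \x in {0.9,1.8,2.7} {\draw (\x,1) -- (\x,3.6);}
\end{scope}
\end{tikzpicture}
\caption{Optimal coverings of the square, $n=7$ and $n=11$}
\label{fig:rows}
\end{figure}

Let $l_0$ and $r_0$ be the least integers with $tl_0>a$ and $tr_0>b$.
For integers $l\geq l_0$ and $r\geq r_0$, put
$$
\Phi(l):=\frac{a}{tl-a},\qquad \Psi(r):=\frac{b}{tr-b}.
$$
We extend $\Phi$ to $[l_0,\infty)$ and $\Psi$ to $[r_0,\infty)$ by \emph{linear interpolation} between consecutive integers.
Both functions are positive, continuous, strictly decreasing and convex.

\begin{lemma}\label{crossing}
Suppose that $R$ is covered by at most $n$ rectangles $R_i\subseteq R$, each of positive area and of semiperimeter at most $t$.
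Choose $(x,y)\in R$ uniformly at random.
Let $u=u(y)$ and $v=v(x)$ be the numbers of rectangles which meet the horizontal line and the vertical line through $(x,y)$, respectively.
Then $u\geq l_0$, $v\geq r_0$, and
\begin{gather}
b\,\E[u]+a\,\E[v]\leq nt,\label{linear}\\
\E[\Phi(u)]\cdot\E[\Psi(v)]\leq1.\label{product}
\end{gather}
If equality holds in \eqref{product} and $v$ is almost surely constant, then the covering is a row partition whose pieces all have semiperimeter $t$.
\end{lemma}

\begin{proof}
Write $R_i=X_i\times Y_i$, where the intervals $X_i$ and $Y_i$ have lengths $w_i$ and $h_i$.
The horizontal line meets $R_i$ with probability $h_i/b$, and the vertical line meets it with probability $w_i/a$.
Thus the left side of \eqref{linear} equals $\sum_i(h_i+w_i)$, which is at most $nt$.

The rectangles meeting a horizontal line have total width at least $a$.
Hence, for every $y\in[0,b]$,
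\begin{equation}\label{height}
0<\sum_{i:\,y\in Y_i}h_i\leq\sum_{i:\,y\in Y_i}(t-w_i)\leq tu(y)-a.
\end{equation}
In particular $u\geq l_0$, and by symmetry $v\geq r_0$.
Define
$$
\lambda(y):=\frac1{tu(y)-a},\qquad \mu(x):=\frac1{tv(x)-b},
$$
and put
$$
I:=\int_0^b\lambda\,dy,\quad J:=\int_0^a\mu\,dx,\quad I_i:=\int_{Y_i}\lambda\,dy,\quad J_i:=\int_{X_i}\mu\,dx.
$$
The left side of \eqref{product} is $IJ$.
By the Cauchy--Schwarz inequality on each $Y_i$ and by \eqref{height}, we have
\begin{equation}\label{cs1}
\sum_i I_i^2\leq\sum_i h_i\int_{Y_i}\lambda^2\,dy
=\int_0^b\lambda(y)^2\sum_{i:\,y\in Y_i}h_i\,dy\leq I.
\end{equation}
In the same way, $\sum_iJ_i^2\leq J$.
Now we integrate the positive function $\mu(x)\lambda(y)$ over $R$.
Since the $R_i$ cover $R$, we obtain
\begin{equation}\label{cs2}
IJ\leq\sum_iI_iJ_i\leq\Bigl(\sum_iI_i^2\Bigr)^{1/2}\Bigl(\sum_iJ_i^2\Bigr)^{1/2}\leq\sqrt{IJ}.
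\end{equation}
This proves \eqref{product}.

Suppose that $IJ=1$, so that all the inequalities in \eqref{cs1} and \eqref{cs2} are equalities.
From \eqref{cs2}, the $R_i$ have disjoint interiors, and there is a constant $\gamma>0$ with $I_i=\gamma J_i$ for all $i$.
From \eqref{cs1}, the function $\lambda$ is constant almost everywhere on each $Y_i$, and the last two inequalities in \eqref{height} are equalities for almost every $y$.
As every $Y_i$ has positive length, it follows that $w_i+h_i=t$ for all $i$.

Suppose further that $v$ is almost surely constant, so that $\mu$ equals a constant $\mu_0$ almost everywhere.
Then, for almost every $y$ and all $i$ with $y\in Y_i$, we have
$$
h_i\lambda(y)=I_i=\gamma J_i=\gamma\mu_0w_i.
$$
The rectangles meeting such a horizontal line therefore share both the ratio $h_i/w_i$ and the sum $w_i+h_i$, so they all have the same width and the same height.
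Taking $y$ close to $0$, we see that the rectangles on the bottom side of $R$ fill a horizontal strip and divide it into congruent pieces.
The other rectangles partition the rest of $R$, and we can repeat the argument there.
Hence the covering is a row partition.
\end{proof}

The next lemma is where the integrality of the crossing numbers is exploited, through the piecewise linearity of $\Phi$ and $\Psi$.

\begin{lemma}\label{rounding}
If real numbers $\xi\geq l_0$ and $\eta\geq r_0$ satisfy $b\xi+a\eta\leq nt$, then $\Phi(\xi)\Psi(\eta)\geq1$.
The inequality is strict if neither $\xi$ nor $\eta$ is an integer.
\end{lemma}

\begin{proof}
First, we check that
\begin{equation}\label{corner}
\Phi(l_0)\Psi(r_0)\geq1.
\end{equation}
By Lemma~\ref{rows}(2), there is a row or column partition of $R$ into $n$ rectangles whose sides are all shorter than $t$.
In the case of a row partition, there are at least $r_0$ rows, each with at least $l_0$ pieces, and the case of a column partition is symmetric.
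Thus $l_0r_0\leq n$.
Applying Lemma~\ref{rows}(1) to the tuple consisting of $r_0$ copies of $l_0$, we see that $r_0(t-a/l_0)>b$ is impossible.
Therefore
$$
(tl_0-a)(tr_0-b)-ab=tl_0\left(r_0\Bigl(t-\frac a{l_0}\Bigr)-b\right)\leq0,
$$
which is \eqref{corner}.

Next, suppose that neither $\xi$ nor $\eta$ is an integer.
Consider the segment formed by the points $(\xi+az,\eta-bz)$, $z\in\mathbb{R}$, which lie in the square $[\lfloor\xi\rfloor,\lceil\xi\rceil]\times[\lfloor\eta\rfloor,\lceil\eta\rceil]$.
On this segment, $\Phi(\xi+az)\Psi(\eta-bz)$ is the product of a strictly decreasing and a strictly increasing affine function of $z$, so it is strictly concave.
Its value at one of the endpoints is therefore strictly smaller than its value at $z=0$.
That endpoint satisfies the assumptions of the lemma and has an integer coordinate.
So it is enough to prove $\Phi(\xi)\Psi(\eta)\geq1$ when one of $\xi,\eta$ is an integer.

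Suppose that this fails.
Move from $(\xi,\eta)$ to $(l_0,r_0)$ by lowering one coordinate at a time, starting with the non-integer coordinate if there is one.
Along this path, at least one coordinate is always an integer, and $b\xi+a\eta$ strictly decreases.
By \eqref{corner} and the intermediate value theorem, we reach a point, again denoted by $(\xi,\eta)$, which has an integer coordinate and satisfies
\begin{equation}\label{reached}
\Phi(\xi)\Psi(\eta)=1,\qquad b\xi+a\eta<nt.
\end{equation}
By symmetry, we may assume that $\eta=r$ is an integer.
Write $\xi=l+\theta$ with $l\in\mathbb{Z}$ and $0\leq\theta<1$, and define nonnegative real numbers
$$
\rho_0:=\frac{(1-\theta)b}{t-a/l},\qquad \rho_1:=\frac{\theta b}{t-a/(l+1)}.
$$
One may think of them as fractional numbers of rows with $l$ and $l+1$ pieces.
From the definitions and \eqref{reached}, we get
\begin{align}
\rho_0\Bigl(t-\frac al\Bigr)+\rho_1\Bigl(t-\frac a{l+1}\Bigr)&=b,\label{id1}\\
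\rho_0\frac al+\rho_1\frac a{l+1}&=b\,\Phi(\xi)=\frac b{\Psi(r)}=tr-b,\label{id2}\\
\rho_0(tl-a)+\rho_1\bigl(t(l+1)-a\bigr)&=b\xi.\label{id3}
\end{align}
Adding \eqref{id1} and \eqref{id2} gives $\rho_0+\rho_1=r$.
Then \eqref{id3} becomes $t(lr+\rho_1)=b\xi+ar$, so \eqref{reached} yields
\begin{equation}\label{few}
lr+\rho_1<n.
\end{equation}

Put $q:=\lceil\rho_1\rceil$, so that $0\leq q\leq r$ and $lr+q\leq n$.
Let $(m_1,\dots,m_r)$ consist of $r-q$ copies of $l$ and $q$ copies of $l+1$.
By \eqref{id1},
$$
\sum_{j=1}^r\left(t-\frac a{m_j}\right)=b+(q-\rho_1)\left(\frac al-\frac a{l+1}\right)\geq b.
$$
Lemma~\ref{rows}(1) now forces $q=\rho_1$ and $lr+q=n$, contrary to \eqref{few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{rows}(2) provides a partition into $n$ rectangles of perimeter $2t$.
Conversely, take any covering of $R$ by at most $n$ rectangles of semiperimeter at most $t$.
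It suffices to show that it is a balanced row or column partition into $n$ rectangles of semiperimeter exactly $t$.

Intersect each rectangle with $R$, and discard those whose area becomes zero.
The union of the remaining rectangles is closed and dense in $R$, so they still cover $R$.
Define $u$ and $v$ for this covering as in Lemma~\ref{crossing}.
By \eqref{linear}, we can apply Lemma~\ref{rounding} to $(\xi,\eta)=(\E[u],\E[v])$.
Together with Jensen's inequality and \eqref{product}, this gives
$$
1\leq\Phi(\E[u])\,\Psi(\E[v])\leq\E[\Phi(u)]\cdot\E[\Psi(v)]\leq1.
$$
Hence equality holds throughout.
By Lemma~\ref{rounding}, one of $\E[u],\E[v]$ is an integer; by symmetry, say $\E[v]$.
We also have $\Psi(\E[v])=\E[\Psi(v)]$.
Since $v$ and $\E[v]$ are integers, this equality remains true when $\Psi$ is replaced by the strictly convex function $z\mapsto b/(tz-b)$ on $[r_0,\infty)$.
Thus $v$ is almost surely constant.

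By Lemma~\ref{crossing}, the covering is a row partition whose pieces have semiperimeter $t$.
If its type is $(m_1,\dots,m_r)$, then the rows have heights $t-a/m_j$, and these add up to $b$.
Lemma~\ref{rows}(1) shows that the partition is balanced and has exactly $n$ pieces.
In particular, no rectangle was discarded or made smaller at the start.
\end{proof}

Theorem~\ref{intro} is the following special case.

\begin{corollary}
Let $n=k^2+s$ with $-k<s\leq k$.
Then $p(n)=4/k-2s/(k^2(k+1))$ if $s\geq0$, and $p(n)=4/k-2s/(k^2(k-1))$ if $s<0$.
The optimal coverings are exactly the balanced partitions into $n$ rectangles with $k$ rows or $k$ columns.
\end{corollary}

\begin{proof}
Take $a=b=1$, and put $t_r:=(1+\sigma(n,r))/r$.
By Theorem~\ref{main} and Lemma~\ref{rows}, we only have to find the integers $r$ which minimize $t_r$.
Let $G$ be the function on $[1,\infty)$ which equals $l/n+1/l$ at each positive integer $l$ and is affine between consecutive integers.
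Then $t_r=G(n/r)$, and the slope of $G$ on $[l,l+1]$ is $1/n-1/(l(l+1))$.

If $s=k$, then $G$ attains its minimum exactly on $[k,k+1]$, so the minimizers are $r=k$ and $r=k+1$.
Both give the $k\times(k+1)$ grid, up to exchanging the axes.
Otherwise $k(k-1)<n<k(k+1)$, so $G$ is strictly decreasing on $[1,k]$ and strictly increasing on $[k,\infty)$.
For $s=0$, the only minimizer is $r=k$.
For $0<s<k$, we have $n/(k+1)<k<n/k$, so the only candidates are $r=k$ and $r=k+1$, and
$$
t_k=\frac1k+\frac1{k+1}+\frac{k-s}{k^2(k+1)}<\frac1k+\frac1{k+1}+\frac{k-s}{k(k^2-1)}=t_{k+1}.
$$
For $-k<s<0$, we have $n/k<k<n/(k-1)$, so the only candidates are $r=k$ and $r=k-1$, and
$$
t_k=\frac1k+\frac1{k-1}-\frac{k+s}{k^2(k-1)}<\frac1k+\frac1{k-1}-\frac{k+s}{k(k^2-1)}=t_{k-1}.
$$
In every case $p(n)=2t_k$, which is the stated value.
\end{proof}

Finally, we extend the two exact cases of \cite{AK86} to all dimensions.
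The proof again integrates a product measure over the covering.
It is a covering analogue of the method of dual feasible functions of Fekete--Schepers \cite{FS04}, and the constants $\alpha,\beta$ below are those in an entropy inequality of Harremo\"es--Tops{\o}e \cite{HT01}.
No result of these two papers is needed.

\begin{theorem}\label{cube}
Let $d,k$ be positive integers, and let $c$ be an integer with $0\leq c\leq d$.
In any covering of $[0,1]^d$ by $n=k^{d-c}(k+1)^c$ axis-parallel boxes, the $d$ side lengths of some box add up to at least
$$
\frac{d-c}{k}+\frac{c}{k+1}.
$$
This value is attained by the grid with $k$ parts in $d-c$ directions and $k+1$ parts in the others.
\end{theorem}

\begin{proof}
Put $\beta:=k(k+1)\log(1+1/k)$ and $\alpha:=\beta/k+\log k$.
The convex function $\beta z-\log z$ takes the value $\alpha$ at both $z=1/k$ and $z=1/(k+1)$.
Hence $\beta/m+\log m\geq\alpha$ for every positive integer $m$.
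In terms of $F(w):=\exp(\beta w-\alpha)$, this says that $mF(1/m)\geq1$.

For $x\in[0,1]$, let $D(x)$ be the minimum of $mF(x/m)$ over all positive integers $m$.
Only finitely many $m$ matter, so $D$ is continuous and increasing, and $D(1)\geq1$.
The convexity of $F$ gives
$$
mF\Bigl(\frac xm\Bigr)+F(w)\geq(m+1)F\Bigl(\frac{x+w}{m+1}\Bigr),
$$
so $D(x+w)\leq D(x)+F(w)$ whenever $0\leq x\leq x+w\leq1$.
We also have $D(w)\leq F(w)$.
Let $\nu$ be the measure on $[0,1]$ defined by $\nu([0,x])=D(x)$; its only atom is at $0$.
Then $\nu$ has total mass at least $1$, and every closed interval of length $w$ in $[0,1]$ has measure at most $F(w)$.

We may assume that the boxes lie in the cube.
If the side lengths of each box add up to at most $T$, then each box has $\nu^{\otimes d}$-measure at most $\exp(\beta T-d\alpha)$.
Since the boxes cover the cube, we get $n\exp(\beta T-d\alpha)\geq1$.
Therefore
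$$
\beta T\geq(d-c)(\alpha-\log k)+c\bigl(\alpha-\log(k+1)\bigr)=\beta\left(\frac{d-c}{k}+\frac c{k+1}\right),
$$
as required.
\end{proof}

\begin{thebibliography}{KMW87}

\bibitem[AK86]{AK86}
N.~Alon and D.~J.~Kleitman, \emph{Covering a square by small perimeter rectangles}, Discrete Comput. Geom. \textbf{1} (1986), 1--7.

\bibitem[AK92]{AK92}
N.~Alon and D.~J.~Kleitman, \emph{Partitioning a rectangle into small perimeter rectangles}, Discrete Math. \textbf{103} (1992), 111--119.

\bibitem[BKU24]{BKU24}
J.~Baek, J.~Koizumi and T.~Ueoro, \emph{A note on the Erd\H{o}s conjecture about square packing}, arXiv:2411.07274 (2024).

\bibitem[FS04]{FS04}
S.~P.~Fekete and J.~Schepers, \emph{A general framework for bounds for higher-dimensional orthogonal packing problems}, Math. Methods Oper. Res. \textbf{60} (2004), 311--329.

\bibitem[HT01]{HT01}
P.~Harremo\"es and F.~Tops{\o}e, \emph{Inequalities between entropy and index of coincidence derived from information diagrams}, IEEE Trans. Inform. Theory \textbf{47} (2001), 2944--2960.

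\bibitem[KMR88]{KMR88}
T.~Y.~Kong, D.~M.~Mount and A.~W.~Roscoe, \emph{The decomposition of a rectangle into rectangles of minimal perimeter}, SIAM J. Comput. \textbf{17} (1988), 1215--1231.

\bibitem[KMW87]{KMW87}
T.~Y.~Kong, D.~M.~Mount and M.~Werman, \emph{The decomposition of a square into rectangles of minimal perimeter}, Discrete Appl. Math. \textbf{16} (1987), 239--243.

\end{thebibliography}

\end{document}
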